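\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\bar p}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Wick}[1]{{:}#1{:}}

\title{Optimal concentration estimates for Wick powers\\ and slowly time-dependent SPDEs on the two-dimensional torus}
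\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the supremum over time of the $\cB^\alpha_{p,r}$ norm of the $m$th Wick power of the slowly time-dependent stochastic convolution on $\T^2$. We prove matching upper and lower bounds on the distribution of its $m$th root, for all $m\geq1$, $\alpha<0$ and $p,r\in[1,\infty]$, with constants independent of all these parameters. We also identify the exact exponential rate, which behaves like $4\pi\e\min\{|\alpha|+2/p,2\}/m$ for large $m$. As an application, we obtain concentration estimates with the exact leading exponent for Wick-renormalised SPDEs near a stable equilibrium branch. These results sharpen those of Berglund and Nader.
\end{abstract}

\leftline{\small 2020 {\it Mathematics Subject Classification.\/} 60H15, 60G15 (primary), 60G17, 60F10 (secondary).}

\section{Introduction}

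This article concerns small-noise estimates for equations of the form
\begin{equation}\label{eq:SPDE}
 \dd\phi(t,x)=\frac1\eps\bigl[\Delta\phi(t,x)+\Wick{F(t,\phi(t,x))}\bigr]\dd t+\frac{\sigma}{\sqrt\eps}\,\dd W(t,x)
\end{equation}
on the two-dimensional torus, where $F$ is a polynomial in $\phi$, $\dd W$ is space-time white noise, and the colons stand for Wick renormalisation. Since the work of Da Prato and Debussche \cite{DPD}, such equations are solved by subtracting a Gaussian process $\psi$, the stochastic convolution. The remainder depends continuously on the Wick powers $\Wick{\psi^m}$, so that estimates on sample paths of \eqref{eq:SPDE} come down to tail estimates for these powers.

The sample-path approach to slowly time-dependent systems was developed by Berglund and Gentz in finite dimension \cite{BG}. It was extended to the one-dimensional torus in \cite{BN1}, and to fractional noise in \cite{BB}. For the two-dimensional torus, the main result of Berglund and Nader \cite{BN} is the bound
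\begin{equation}\label{eq:BN}
 \PP\Bigl\{\sup_{t\leq T}\|\Wick{\psi(t)^m}\|_{\cB^\alpha_{2,\infty}}>h^m\Bigr\}
 \leq c_1\frac T\eps\,\frac{m^{3/2}\e^mm^m}{|\alpha|}\exp\Bigl\{-c_0\frac{\alpha^2}{m^7}\frac{h^2}{\sigma^2}\Bigr\},
\end{equation}
which we read for $-1\leq\alpha<0$. (We quote \cite{BN} from its version of October 2022.)

For fixed $m$ and $\alpha$, bounds of this shape also follow from hypercontractivity and Kolmogorov's criterion, even in H\"older norms. See \cite{MW} for the moment estimates, and Faure \cite{Faure}, who treats the non-autonomous $\Phi^4_3$ model in this way. Large-deviation principles are given in \cite{HW}. For general Banach-valued Gaussian chaoses, the two-sided moment estimate conjectured by Adamczak, Lata\l a and Meller \cite{ALM} is the subject of the recent preprint of Zhao \cite{Zhao}. It involves expected norms of contractions of the kernel, which remain to be computed in each example, and constants that depend on the order of the chaos. To our knowledge, none of these works gives the true dependence on $m$, $\alpha$ and $p$ in \eqref{eq:BN}.

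Our aim is to determine this dependence. Theorem~\ref{thm:main} gives the tail of the Wick powers in every Besov space of negative regularity, from above and from below, up to a constant factor in $h$. In the setting of \eqref{eq:BN}, it shows that $h$ is typically of order
\[
 \sigma\Bigl(m|\alpha|^{-(m-1)/(2m)}+\sqrt{m\log(T/\eps)}\Bigr),
\]
and that above $C\sigma m|\alpha|^{-(m-1)/(2m)}$ the coefficient $\alpha^2/m^7$ can be replaced by $1/m$, but by nothing of larger order. Theorem~\ref{thm:exact} identifies the exact coefficient and its large-$m$ behaviour. Theorem~\ref{thm:phi} applies these estimates to \eqref{eq:SPDE}. It gains one derivative over the H\"older estimate of \cite{BN}, and removes the negative power of $\eps$ appearing there.

The upper bounds use Gaussian isoperimetry, following Borell's approach to chaoses (see \cite{Borell,Ledoux}). The work lies in estimating products of Wick powers and Cameron--Martin functions with the correct dependence on all parameters. For the lower bounds, the Paley--Zygmund inequality only yields probabilities that are exponentially small in $m$. Instead, we compare $\Wick{\psi^m}$ with ordinary products of complex Gaussian fields. This step combines Gaussian rotations, used by Kane \cite{Kane} for polynomials, with Mahler's bound on the coefficients of a polynomial \cite{Mahler}. It is close in spirit to the decoupling inequalities of \cite{AG}.

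Section~\ref{sec:results} describes the set-up and states the results. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:other} proves the remaining results. Three appendices contain the tools on function spaces, those on Gaussian measures, and two technical proofs.

\section{Set-up and main results}\label{sec:results}

\subsection{The stochastic convolution and its Wick powers}\label{ssec:setup}

Let $\T^2=(\R/\Z)^2$. For $k\in\Z^2$, put $e_k(x)=\e^{2\pi\mathrm ik\cdot x}$, $\mu_k=(2\pi)^2\|k\|^2$ and $\jb k=(1+\|k\|^2)^{1/2}$. We write $f_k$ for the Fourier coefficients of $f$. Let $E_N$ be the space of real trigonometric polynomials with spectrum in $\{|k_1|+|k_2|\leq N\}$, and let $\dd W_N$ be the projection of space-time white noise on $E_N$.

Let $\sigma>0$ and $T\geq\eps>0$. Let $a$ be a measurable function with
\begin{equation}\label{eq:a}
 -a_+\leq a(t)\leq-a_-<0\qquad\text{for all }t\in[0,T].
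\end{equation}
The stochastic convolution with cut-off $N$ is the solution of
\[
 \dd\psi=\frac1\eps\bigl[\Delta\psi+a(t)\psi\bigr]\dd t+\frac\sigma{\sqrt\eps}\,\dd W_N .
\]
The initial condition is either $0$, or the truncated free field, which is independent of $W$ and has $\E|\psi_k(0)|^2=\sigma^2/(2(\mu_k+1))$. Let $C_N$ be the pointwise variance of the truncated free field, and put
\[
 v_k(t)=\sigma^{-2}\E|\psi_k(t)|^2,\qquad V(t)=\E\,\psi(t,x)^2 .
\]
With the Hermite polynomials defined by $\e^{\lambda x-v\lambda^2/2}=\sum_m H_m(x;v)\lambda^m/m!$, we set
\[
 \Wick{\psi(t)^m}=H_m(\psi(t);\Gamma(t)).
\]
Here $\Gamma=V$, or, if $\psi(0)$ is the free field, optionally $\Gamma=C_N$. The last choice is the one made in the proof of \eqref{eq:BN}. One cannot combine $\psi(0)=0$ with $\Gamma=C_N$ in an estimate uniform in $N$ and $t$, since $H_2(0;C_N)=-C_N$ diverges.

\subsection{Besov spaces}

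Fix a smooth, radial, non-increasing function $\chi:\R^2\to[0,1]$, equal to $1$ for $\|k\|\leq\frac34$ and to $0$ for $\|k\|\geq1$. Let $S_q$ be the Fourier multiplier $\chi(2^{-q}k)$ for $q\geq0$, let $S_q=0$ for $q<0$, and put $\delta_q=S_q-S_{q-1}$. Thus $\delta_0f$ is the mean of $f$. For $q\geq1$, the symbol of $\delta_q$ is supported in $\frac382^q\leq\|k\|\leq2^q$ and equals $1$ on $\frac122^q\leq\|k\|\leq\frac342^q$.

Writing $\|\cdot\|_p$ for the norm of $L^p(\T^2)$, we define
\[
 \|f\|_{\cB^\alpha_{p,r}}=\bigl\|\bigl(2^{q\alpha}\|\delta_qf\|_p\bigr)_{q\geq0}\bigr\|_{\ell^r},\qquad
 \cC^\alpha=\cB^\alpha_{\infty,\infty},\qquad \|f\|_{H^s}^2=\sum_k\jb k^{2s}|f_k|^2 .
\]
The paper \cite{BN} uses sharp dyadic projections. For $p=2$ and $|\alpha|\leq1$, the two definitions agree up to absolute constants, by Parseval's identity.

Throughout, $c$ and $C$ denote positive constants that depend only on $a_\pm$ and $\chi$, and $\asymp$ denotes equivalence up to such constants.

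\subsection{Main results: tails of Wick powers}

Let $m\geq1$, $\alpha<0$ and $p,r\in[1,\infty]$. We abbreviate $\cB=\cB^\alpha_{p,r}$ and consider
\[
 Z_m=\sup_{0\leq t\leq T}\|\Wick{\psi(t)^m}\|_{\cB}^{1/m}.
\]
Introduce the parameters
\[
 \beta=\min\{|\alpha|,1\},\qquad \bp=\min\{p,1/\beta\},\qquad \nu=\max\Bigl\{\frac1r-\frac12,0\Bigr\}.
\]
For $s\geq0$, let $Q(s)=(Q_1(s)+Q_2(s))^{1/m}$, where
\[
 Q_1(s)=\beta^{-1/r}\bp^{1/2}\Bigl[m\bp\Bigl(s+\frac m\beta\Bigr)\Bigr]^{(m-1)/2},\qquad
 Q_2(s)=\bp^{\,\nu}(m\bp)^{(m-1)/2}s^{m/2}.
\]

\begin{theorem}[Two-sided tail estimate]\label{thm:main}
There are constants $c,C>0$, depending only on $a_\pm$ and $\chi$, such that for all $m,\alpha,p,r$ as above and all $s\geq0$,
\begin{align}
 \PP\{Z_m>C\sigma Q(s)\}&\leq\frac T\eps\e^{-s}&&\text{for all }N,\label{eq:upper}\\
 \PP\{Z_m\geq c\sigma Q(s)\}&\geq1-\exp\Bigl\{-c\frac T\eps\e^{-s}\Bigr\}&&\text{for all }N\geq\e^{Cm/\beta}.\label{eq:lower}
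\end{align}
\end{theorem}

Both bounds pass to any limit in law of $Z_m$ as $N\to\infty$. The next statement rewrites them in more familiar forms.

\begin{cor}\label{cor:main}
The following holds, with $N\geq\e^{Cm/\beta}$ required only for the lower bounds.
\begin{enumerate}
\item For all $u\geq1$, one has $(\E Z_m^u)^{1/u}\asymp\sigma Q(u+\log(T/\eps))$.
\item Let $r=\infty$, and set
\[
 h_*=m\,\bp^{1/2}\beta^{-(m-1)/(2m)},\qquad \kappa_*=m^{-1}\bp^{-(m-1)/m}.
\]
Then $\PP\{Z_m\geq c\sigma h_*\}\geq c$, while for $h\geq C\sigma h_*$,
\[
 1-\exp\Bigl\{-c\frac T\eps\e^{-C\kappa_*h^2/\sigma^2}\Bigr\}\leq\PP\{Z_m\geq h\}\leq\frac T\eps\e^{-c\kappa_*h^2/\sigma^2}.
\]
\item Let $p=2$ and $r=\infty$. Then for all $h>0$,
\begin{equation}\label{eq:allh}
 \PP\{Z_m>h\}\leq\frac T\eps\,\e^m\exp\Bigl\{-c\frac{\beta^{1-1/m}}{m}\frac{h^2}{\sigma^2}\Bigr\}.
\end{equation}
\end{enumerate}
\end{cor}

\begin{remark}
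The bound \eqref{eq:allh} improves both the prefactor and the exponent in \eqref{eq:BN}. Its exponent has the best possible order among bounds valid for all $h$ with a prefactor $(T/\eps)\e^{O(m)}$, as one sees by taking $T=\eps$ and $h=c\sigma h_*$. For $h\geq C\sigma h_*$, item 2 gives the better exponent $\kappa_*\asymp1/m$, which does not depend on $\alpha$. In the H\"older case $p=\infty$, one has instead $\kappa_*=\beta^{1-1/m}/m$ and $h_*=m\beta^{-1+1/(2m)}$.
\end{remark}

\begin{remark}
For finite $r$, an intermediate regime can occur. If $m=r=2$ and $p=\infty$, then $Q(s)^2\asymp\beta^{-2}+\beta^{-3/2}\sqrt s+\beta^{-1/2}s$, and the middle term dominates for $\beta^{-1}\ll s\ll\beta^{-2}$.
\end{remark}

We now turn to the exact exponent. Define
\[
 \kappa_{m,N}=\inf\biggl\{\sum_k\frac{|f_k|^2}{2v_k(t)}\ :\ 0<t\leq T,\ f\in E_N,\ \|f^m\|_{\cB}=1\biggr\}.
\]
This quantity is non-increasing in $N$, and we denote its limit by $\kappa_m$.

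\begin{theorem}[Exact rate]\label{thm:exact}
There is a constant $R$, depending only on $m,\alpha,p,r,a_\pm$ and $\chi$, such that for all $N$ and all $h>0$,
\begin{equation}\label{eq:exact}
 \frac12\exp\Bigl\{-\kappa_{m,N}\Bigl(\frac h\sigma+R\Bigr)^2\Bigr\}\leq\PP\{Z_m>h\}\leq
 \frac T\eps\exp\Bigl\{-\kappa_{m,N}\Bigl(\frac h\sigma-R\Bigr)_+^2\Bigr\}.
\end{equation}
Furthermore, uniformly in $T\geq\eps$,
\begin{equation}\label{eq:limit}
 \lim_{m\to\infty}m\kappa_m=4\pi\e\min\Bigl\{|\alpha|+\frac2p,\,2\Bigr\}.
\end{equation}
\end{theorem}

That the rate is given by a variational problem is an instance of Borell's large-deviation theorem for chaoses \cite{Ledoux}. What Theorem~\ref{thm:exact} adds is the uniformity in $N$, $T$ and $\eps$, and the limit \eqref{eq:limit}. The latter comes from the Moser--Trudinger inequality, like the asymptotics of Sobolev constants in \cite{RW}. We do not track the dependence of $R$ on $m$, $\alpha$, $p$ and $r$.

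\subsection{Main results: sample paths near a stable equilibrium branch}

Let $F(t,\phi)=\sum_{j=0}^dA_j(t)\phi^j$, with coefficients of class $C^1$ on $[0,T]$. Assume that $F(t,\phi^*(t))=0$ for some function $\phi^*$ of class $C^1$, and that $a(t)=\partial_\phi F(t,\phi^*(t))$ satisfies \eqref{eq:a}. By Tihonov's theorem (see \cite{BG}), the solution of $\eps\,\dd\bar\phi/\dd t=F(t,\bar\phi)$ with $\bar\phi(0)=\phi^*(0)$ satisfies $\bar\phi-\phi^*=O(\eps)$ on $[0,T]$.

Let $\phi$ solve \eqref{eq:SPDE} with noise $\dd W_N$, nonlinearity $\sum_jA_j(t)H_j(\phi;C_N)$ and initial condition $\bar\phi(0)+\psi(0)$. Both choices of $\psi(0)$ are allowed. Put $\phi_1=\phi-\bar\phi-\psi$. Norms are understood to be infinite after a possible explosion.

\begin{theorem}[Concentration near a stable branch]\label{thm:phi}
Let $\gamma<2$, $\alpha<0$ and $p,r\in[1,\infty]$. There are constants $M,\kappa,h_0,\eps_0>0$, independent of $N$, $\sigma$ and $\eps$, such that for $\eps\leq\eps_0$ and $0<h\leq h_0$,
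\begin{equation}\label{eq:phi1}
 \PP\Bigl\{\sup_{t\leq T}\|\phi_1(t)\|_{\cC^\gamma}>Mh(h+\eps)\Bigr\}\leq M\frac T\eps\e^{-\kappa h^2/\sigma^2}.
\end{equation}
If in addition $h\geq M\sigma\sqrt{\log(2T/\eps)}$, then, with $\theta=M(h+\eps+\sigma/h)$,
\begin{equation}\label{eq:exit}
 \frac14\e^{-\kappa_{1,N}(1+\theta)h^2/\sigma^2}\leq
 \PP\Bigl\{\sup_{t\leq T}\|\phi(t)-\bar\phi(t)\|_{\cB}>h\Bigr\}\leq M\frac T\eps\e^{-\kappa_{1,N}(1-\theta)h^2/\sigma^2}.
\end{equation}
\end{theorem}

The counterpart of \eqref{eq:phi1} in \cite[Section~2.4]{BN} holds in the larger spaces $\cB^\gamma_{2,\infty}$ and $\cC^{\gamma-1}$. Its radius contains an extra negative power of $\eps$, and $h$ has to be smaller than a positive power of $\eps$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Preliminaries}

By scaling we take $\sigma=1$. We measure time in units of $\eps$, so that $t\in[0,\Theta]$ with $\Theta=T/\eps\geq1$. Powers of $m$ with bounded exponent are absorbed in $C^m$. We often use the elementary bound
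\begin{equation}\label{eq:elem}
 (x+y)^b2^{-\eta x}\leq C^m(y+m/\eta)^b\qquad(x,y\geq0,\ \eta>0,\ 0\leq b\leq m).
\end{equation}

The variances solve $\dot v_k=1-2(\mu_k-a)v_k$. With $a_0=\min\{1,a_-\}$, this gives
\begin{equation}\label{eq:var}
 v_k(t)\leq\frac1{2(\mu_k+a_0)},\qquad
 \Bigl|v_k(t)-\frac1{2(\mu_k+1)}\Bigr|\leq\e^{-2\mu_kt}\Bigl|v_k(0)-\frac1{2(\mu_k+1)}\Bigr|+\frac C{\jb k^4}.
\end{equation}
In particular $|\Gamma-V|\leq C$. The noise received during a time interval of length $1$ contributes to the $k$th mode a variance of at least
\begin{equation}\label{eq:fresh}
 \underline v_k:=\frac{1-\e^{-2(\mu_k+a_+)}}{2(\mu_k+a_+)}\geq\frac1{2(\mu_k+C)}.
\end{equation}

Fix an interval $J\subset[0,\Theta]$ of length $1$. We view $\psi$ as a Gaussian element of $C(J,E_N)$, with Cameron--Martin unit ball $\cK$. For each $t\in J$,
\begin{equation}\label{eq:K}
 \{f(t):f\in\cK\}=\Bigl\{f\in E_N:\sum_k|f_k|^2/v_k(t)\leq1\Bigr\}\subset\{f:\|f\|_{H^1}\leq C\}.
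\end{equation}
Put $\Psi_\ell(t)=H_\ell(\psi(t);V(t))$. The following lemma is proved in Appendix~\ref{app:tech}.

\begin{lemma}\label{lem:second}
For $1\leq\ell\leq m$, $q\geq0$ and $\Pi\in\{S_q,\delta_q\}$,
\begin{gather*}
 \E|\delta_q\Psi_\ell(t,x)|^2\leq C^mm^\ell(q+m)^{\ell-1},\qquad \E|S_q\Psi_\ell(t,x)|^2\leq C^mm^\ell(q+m)^\ell,\\
 \E|\Pi\Psi_\ell(t,x)-\Pi\Psi_\ell(t',x)|^2\leq C^mm^\ell(q+m)^\ell\,2^q|t-t'|^{1/2}.
\end{gather*}
\end{lemma}

\subsection{Dyadic blocks in the supremum norm}

Let $J_q$ be the grid of mesh $2^{-6q}$ in $J$. For $t\in J$, let $t_q$ be the last point of $J_q$ not exceeding $t$. Define
\[
 U=\sup_{q,\ell,t}\frac{\|S_q\Psi_\ell(t)\|_\infty}{(q+m)^\ell},\qquad
 U'=\sup_{q,\ell,t}\frac{\|\delta_q(\Psi_\ell(t)-\Psi_\ell(t_q))\|_\infty}{m^\ell},
\]
where the suprema run over $q\geq0$, $1\leq\ell\leq m$ and $t\in J$.

\begin{lemma}\label{lem:U}
One has $\E U+\E U'\leq C^m$.
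\end{lemma}

\begin{proof}
Fix $q$ and $\ell$, and put $u=8(q+m)/m$. Bernstein's inequality \eqref{eq:bern} from $L^u$ to $L^\infty$ costs a factor $C2^{2q/u}\leq C^m$. Together with Fubini's theorem, hypercontractivity \eqref{eq:hyper} and Lemma~\ref{lem:second}, it gives
\begin{align*}
 \bigl(\E\|S_q\Psi_\ell(t)\|_\infty^u\bigr)^{1/u}&\leq C^m(q+m)^\ell,\\
 \bigl(\E\|\Pi(\Psi_\ell(t)-\Psi_\ell(t'))\|_\infty^u\bigr)^{1/u}&\leq C^m(q+m)^\ell\,2^{q/2}|t-t'|^{1/4}.
\end{align*}
Decompose $[t_q,t]$ into dyadic intervals, using at most one of each length $2^{-i}$, $i>6q$. There are $2^i$ intervals of this length in $J$. Hence the $L^u(\PP)$ norm of $\sup_t\|\Pi(\Psi_\ell(t)-\Psi_\ell(t_q))\|_\infty$ is at most
\[
 C^m(q+m)^\ell2^{q/2}\sum_{i>6q}2^{i/u-i/4}\leq C^m(q+m)^\ell2^{-q/4}\leq C^mm^\ell,
\]
by $u\geq8$ and \eqref{eq:elem}. Taking a maximum over $J_q$ costs a factor $(2^{6q}+1)^{1/u}\leq C^m$.

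Thus, for fixed $q$ and $\ell$, the suprema over $t$ in the definitions of $U$ and $U'$ have $L^u(\PP)$ norms at most $C^m$. By Markov's inequality, each exceeds $\lambda\e^mC^m$ with probability at most $\lambda^{-8}\e^{-8(q+m)}$, for $\lambda\geq1$. Summing over $q$ and $\ell$ and integrating over $\lambda$ proves the claim.
\end{proof}

\subsection{Products with Cameron--Martin functions}

In this subsection, $p\in[1,\infty)$ is arbitrary. Put
\[
 Y^{(p)}_q(t)=\max_{1\leq\ell\leq m}\frac{\|\delta_q\Psi_\ell(t)\|_p}{(mp)^{\ell/2}(q+m)^{(\ell-1)/2}},\qquad
 \Xi_q(t)=1+U+\sum_{n=(q-2)_+}^{q+1}Y^{(2p)}_n(t).
\]
Lemma~\ref{lem:second} and hypercontractivity give $\E Y^{(p)}_q(t)\leq C^m$. Hence $\E\,\Xi_q(t)\leq C^m$, by Lemma~\ref{lem:U}. We regard $\Psi_\ell$, $U$, $Y$ and $\Xi$ as functions of a path in $C(J,E_N)$, with $V$ fixed. The next lemma holds for every such path.

\begin{lemma}\label{lem:product}
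Let $\|f\|_{H^1}\leq1$, and let $j,\ell\geq0$ with $1\leq j+\ell\leq m$. Then for all $q\geq0$ and $t\in J$,
\[
 \|\delta_q(f^j\Psi_\ell(t))\|_p\leq C^m(mp)^{(j+\ell)/2}(q+m)^{(\ell-1)/2}\,\Xi_q(t).
\]
\end{lemma}

\begin{proof}
The case $j=0$ is immediate, so let $j\geq1$. By \eqref{eq:bern}, every function $g$ satisfies
\begin{equation}\label{eq:2p}
 \|\delta_qg\|_p\leq C2^{q-q/p}\|\delta_qg\|_2 .
\end{equation}
Lemma~\ref{lem:sobolev} with $\eta=m/(n+m)$ yields
\begin{equation}\label{eq:blockf}
 \|\delta_nf^j\|_2\leq C^m2^{-n}(n+m)^{(j-1)/2}.
\end{equation}
For $\ell=0$, the claim follows from these two bounds and from
\begin{equation}\label{eq:absorb}
 2^{-q/p}(q+m)^{(j+\ell)/2}\leq C^m(mp)^{(j+\ell)/2},
\end{equation}
which is a case of \eqref{eq:elem}.

For $\ell\geq1$, write $f^j=S_{q-2}f^j+\sum_{n\geq q-1}\delta_nf^j$. Comparing spectra, we find
\[
 \delta_q(f^j\Psi_\ell)=\delta_q\Bigl(S_{q-2}f^j\sum_{n=q-2}^{q+1}\delta_n\Psi_\ell\Bigr)
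 +\sum_{n\geq q-1}\delta_q\bigl(\delta_nf^j\cdot S_{n+2}\Psi_\ell\bigr).
\]
By \eqref{eq:trud}, $\|S_{q-2}f^j\|_{2p}\leq C^m(mp)^{j/2}$. The first term therefore obeys the required bound, by H\"older's inequality. By \eqref{eq:2p}, \eqref{eq:blockf} and \eqref{eq:elem}, the $L^p$ norm of the second term is at most
\[
 C^mU2^{-q/p}\sum_{n\geq(q-1)_+}2^{q-n}(n+m)^{(j-1)/2+\ell}\leq C^mU2^{-q/p}(q+m)^{(j+\ell)/2+(\ell-1)/2}.
\]
We conclude with \eqref{eq:absorb}.
\end{proof}

The $q$th block evolves on the time scale $4^{-q}$. The next result shows that, nevertheless, the suprema over time and over $q$ cost only a factor $C^m$.

\begin{prop}\label{prop:Y}
The variable $Y^{(p)}=\sup_{q\geq0}\sup_{t\in J}Y^{(p)}_q(t)$ satisfies $\E Y^{(p)}\leq C^m$.
\end{prop}

\begin{proof}
Fix $q$ and $t$. The closed set $G_{q,t}$ of paths with $\Xi_q(t)\leq2\E\,\Xi_q(t)$ has probability at least $\frac12$. Let $x\in G_{q,t}$, $f\in\cK$ and $\rho\geq0$. By \eqref{eq:hermite}, \eqref{eq:K} and Lemma~\ref{lem:product},
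\[
 \|\delta_qH_\ell(x(t)+\rho f(t);V(t))\|_p\leq C^m(mp)^{\ell/2}\sum_{j=0}^\ell\rho^j(q+m)^{(\ell-j-1)/2}.
\]
Hence $Y^{(p)}_q(t)\leq C^m(1+\rho^2/(q+m))^{m/2}$ on $G_{q,t}+\rho\cK$.

Choose $\rho^2=12\lambda(q+m)$ with $\lambda\geq1$. The isoperimetric inequality \eqref{eq:iso} and a union bound give
\[
 \PP\Bigl\{\sup_{q\geq0}\max_{t\in J_q}Y^{(p)}_q(t)>C^m\lambda^{m/2}\Bigr\}\leq\sum_{q\geq0}(2^{6q}+1)\e^{-6\lambda(q+m)}\leq C\e^{-6\lambda m}.
\]
The supremum over the grids thus has expectation at most $C^m$. Finally, $Y^{(p)}_q(t)\leq Y^{(p)}_q(t_q)+\sqrt m\,U'$, and Lemma~\ref{lem:U} applies.
\end{proof}

\subsection{The upper bound}

We return to the space $\cB=\cB^\alpha_{p,r}$, with $p\in[1,\infty]$.

\begin{prop}\label{prop:G}
There is a closed symmetric set $G\subset C(J,E_N)$ with $\PP\{\psi\in G\}\geq\frac12$ such that, for all $x\in G$, $t\in J$ and $\|f\|_{H^1}\leq1$,
\begin{align}
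 \|f^jH_\ell(x(t);V(t))\|_{\cB}&\leq C^m\beta^{-1/r}(m\bp)^{(j+\ell)/2}(m/\beta)^{(\ell-1)/2}&&(\ell\geq1,\ j+\ell\leq m),\label{eq:mixed}\\
 \|f^j\|_{\cB}&\leq C^m\bp^{\,\nu}(m\bp)^{(m-1)/2}&&(0\leq j\leq m).\label{eq:pure}
\end{align}
\end{prop}

\begin{proof}
Let $(\beta_1,p_1)=(\beta,p)$ if $p\leq1/\beta$, and $(\beta_1,p_1)=(\beta/2,4/\beta)$ otherwise. Then $\beta_1\asymp\beta$ and $p_1\asymp\bp$. By \eqref{eq:bern}, the norm of $\cB$ is at most $C$ times that of $\cB^{-\beta_1}_{p_1,r}$.

Take $G=\{U+Y^{(2p_1)}\leq C^m\}$. This set is closed and symmetric. For large $C$, it has probability at least $\frac12$, by Lemma~\ref{lem:U} and Proposition~\ref{prop:Y}. Now \eqref{eq:mixed} follows from Lemma~\ref{lem:product}, because \eqref{eq:elem} gives
\[
 \bigl\|\bigl(2^{-\beta_1q}(q+m)^{(\ell-1)/2}\bigr)_q\bigr\|_{\ell^r}\leq C^m(m/\beta)^{(\ell-1)/2}\bigl\|(2^{-\beta_1q/2})_q\bigr\|_{\ell^r}\leq C^m(m/\beta)^{(\ell-1)/2}\beta^{-1/r}.
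\]
The case $j=0$ of \eqref{eq:pure} is trivial. For $j\geq1$, put $\eta=1/(2p_1)$. By \eqref{eq:2p} and H\"older's inequality for sequences,
\[
 \|f^j\|_{\cB}\leq C\bigl\|\bigl(2^{-\eta q}\,2^{(1-\eta)q}\|\delta_qf^j\|_2\bigr)_q\bigr\|_{\ell^r}\leq C\eta^{-\nu}\|f^j\|_{H^{1-\eta}},
\]
and Lemma~\ref{lem:sobolev} applies.
\end{proof}

\begin{proof}[Proof of \eqref{eq:upper}]
Let $x\in G$, $f\in\cK$, $t\in J$ and $\rho=\sqrt{2s}$. By \eqref{eq:hermite} and $|\Gamma-V|\leq C$,
\[
 \|H_m(x(t)+\rho f(t);\Gamma(t))\|_{\cB}\leq C^m\sum_{\ell+j+2i=m}m^i\rho^j\|f(t)^jH_\ell(x(t);V(t))\|_{\cB}.
\]
By \eqref{eq:mixed}, each term with $\ell\geq1$ is at most
\[
 C^m\beta^{-1/r}(m\bp)^{m/2}(\rho^2+m/\beta)^{(m-1)/2}\leq C^mQ_1(s).
\]
By \eqref{eq:pure}, each term with $\ell=0$ is at most
\[
 C^m\bp^{\,\nu}(m\bp)^{(m-1)/2}(\rho^2+m)^{m/2}\leq C^m(Q_2(s)+Q_1(0)),
\]
where we used $\nu\leq\frac12$. Hence $\sup_{t\in J}\|\Wick{\psi(t)^m}\|_{\cB}\leq(CQ(s))^m$ whenever $\psi\in G+\rho\cK$. By \eqref{eq:iso}, this fails with probability at most $\frac12\e^{-s}$. It remains to cover $[0,\Theta]$ by $\lceil\Theta\rceil\leq2\Theta$ intervals $J$.
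\end{proof}

\subsection{Comparison with products of complex Gaussian fields}

The lower bound rests on the following lemma, which is proved in Appendix~\ref{app:tech}.

\begin{lemma}\label{lem:mahler}
Let $P(z)=\sum_{j=0}^Db_jz^j$ have coefficients in a complex normed space. Then $\|P(z)\|\geq c^D\max_j\|b_j\|$ on at least half of the unit circle.
\end{lemma}

Suppose that $P$ is random and that the law of $\|P(z)\|$ is the same for all $|z|=1$. Averaging over $z$, we obtain
\begin{equation}\label{eq:rotate}
 \PP\{\|P(1)\|\geq c^D\lambda\}\geq\tfrac12\PP\{\|b_j\|\geq\lambda\}\qquad\text{for all }j\text{ and }\lambda .
\end{equation}

Call a centred Gaussian vector $\xi$ in $E_N$ \emph{admissible} if $\E(\int\xi\varphi)^2\leq\|\varphi\|_{H^{-1}}^2$ for all $\varphi\in E_N$. Its \emph{complexification} is $\zeta=\xi+\mathrm i\xi'$, where $\xi'$ is an independent copy of $\xi$. For $|z|=1$, the field $z\zeta$ has the same law as $\zeta$.

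\begin{prop}\label{prop:compare}
Let $X$ be a centred stationary Gaussian field in $E_N$, with $\E|X_k|^2\geq\underline v_k$ for all modes of $E_N$. Let $\zeta_1,\zeta_2$ be independent complexifications of admissible vectors $\xi_1,\xi_2$. Then for all $y\in E_N$, $v\in\R$ and $\lambda\geq0$,
\[
 \PP\{\|H_m(y+X;v)\|_{\cB}\geq c^m\lambda\}\geq\tfrac14\PP\{\|\zeta_1^{m-1}\zeta_2\|_{\cB}\geq\lambda\}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:fresh}, there is a constant $b\asymp1$ such that the covariance of $X$ dominates that of $b(\xi_1+\xi_2)$. So $X$ has the law of $X'+b(\xi_1+\xi_2)$, for an independent Gaussian vector $X'$. With $\zeta=\zeta_1+\zeta_2$, consider
\[
 P_1(z)=z^mH_m\Bigl(y+X'+\frac b2\bigl(z\zeta+z^{-1}\bar\zeta\,\bigr);v\Bigr),\qquad P_2(z)=(\zeta_1+z\zeta_2)^m .
\]
For $|z|=1$, the variable $\|P_1(z)\|_{\cB}$ has the law of $\|H_m(y+X;v)\|_{\cB}$, and $\|P_2(z)\|_{\cB}$ has the law of $\|\zeta^m\|_{\cB}$. The polynomial $P_1$ has degree at most $2m$, and its coefficient of $z^{2m}$ is $(b/2)^m\zeta^m$. The coefficient of $z$ in $P_2$ is $m\zeta_1^{m-1}\zeta_2$. Apply \eqref{eq:rotate} to $P_1$ and then to $P_2$.
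\end{proof}

\subsection{The lower bound}

Replacing $p$ by $\bp$ does not increase the norm and leaves $Q$ unchanged. We therefore assume $p=\bp\leq1/\beta$.

For a finite symmetric set $\Lambda\subset\Z^2$, put
\[
 \varsigma_\Lambda^2=\sum_{k\in\Lambda}\jb k^{-2},\qquad f_\Lambda=\varsigma_\Lambda^{-1}\sum_{k\in\Lambda}\jb k^{-2}e_k .
\]
Then $\|f_\Lambda\|_{H^1}=1$ and $f_\Lambda(0)=\varsigma_\Lambda$. Let $\xi_\Lambda$ be the real stationary Gaussian field whose $k$th mode has variance $\jb k^{-2}1_\Lambda(k)$. It is admissible as soon as it takes values in $E_N$. So is $gf$, where $f\in E_N$, $\|f\|_{H^1}\leq1$ and $g$ is standard normal. The complexification of $gf$ is $zf$, with $\PP\{|z|^2\geq2s\}=\e^{-s}$.

We apply \eqref{eq:gauss} to $\xi_\Lambda$ and the seminorm $\|w\,\cdot\|_u$, for a bounded function $w$ and $1\leq u<\infty$. Since $(\E\|w\xi_\Lambda\|_u^u)^{1/u}\asymp\sqrt u\,\varsigma_\Lambda\|w\|_u$, this gives
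\begin{equation}\label{eq:meanLu}
 \E\|w\xi_\Lambda\|_u\geq\sqrt u\,\Bigl(c\,\varsigma_\Lambda\|w\|_u-C\sup_f\|wf\|_u\Bigr),
\end{equation}
where $f$ ranges over real functions with spectrum in $\Lambda$ and $\|f\|_{H^1}\leq1$.

We use the discs and annuli
\[
 D_n=\{\|k\|\leq2^n\},\qquad \Lambda_q=\bigl\{\tfrac9{16}2^q\leq\|k\|\leq\tfrac{11}{16}2^q\bigr\}.
\]
They satisfy $\varsigma_{D_n}^2\asymp n$ for $n\geq1$ and $\varsigma_{\Lambda_q}\asymp1$ for $q\geq6$. If $n\geq m$, the $(m-1)$th power of a function with spectrum in $D_n$ has spectrum in $D_{2n}$. Moreover, if $w$ has spectrum in $D_{2n}$ and each $\varphi_q$ has spectrum in $\Lambda_q$, then
\begin{equation}\label{eq:sep}
 \delta_q\Bigl(w\sum_{i=6n}^{7n}\varphi_i\Bigr)=w\varphi_q\qquad(6n\leq q\leq7n).
\end{equation}
Indeed, $w\varphi_q$ has spectrum in $\frac122^q\leq\|k\|\leq\frac342^q$, where the symbol of $\delta_q$ is $1$ and those of the other blocks vanish.

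\begin{prop}\label{prop:fields}
Let $N\geq\e^{Cm/\beta}$, $s\geq0$ and $i\in\{1,2\}$. There are admissible vectors $\xi_1,\xi_2$ whose independent complexifications satisfy
\[
 \PP\{\|\zeta_1^{m-1}\zeta_2\|_{\cB}\geq c^mQ_i(s)\}\geq c\,\e^{-s}.
\]
\end{prop}

\begin{proof}
Put $n=\lceil Km/\beta\rceil$, with a large constant $K\geq1$, and $n'=\lceil mp\rceil$. Then $m\leq n'\leq n$. All spectra below lie in $D_{7n}$, which accounts for the condition on $N$.

\smallskip
\emph{Step 1: the first factor, for $i=1$.} We find $\xi_1$ with spectrum in $D_n$ such that $w=\zeta_1^{m-1}$ satisfies
\begin{equation}\label{eq:w}
 \PP\bigl\{\|w\|_p\geq c^m[mp(s+m/\beta)]^{(m-1)/2}\bigr\}\geq c\,\e^{-s}.
\end{equation}
This is trivial for $m=1$. Otherwise put $u=p(m-1)$, so that $mp/2\leq u\leq n/K$ and $\|w\|_p=\|\zeta_1\|_u^{m-1}$.

If $s\leq m/\beta$, take $\xi_1=\xi_{D_n}$. By \eqref{eq:meanLu} with weight $1$ and by \eqref{eq:trud},
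\[
 \E\|\xi_1\|_u\geq\sqrt u\,(c\sqrt n-C\sqrt u)\geq c\sqrt{un}
\]
if $K$ is large. Now \eqref{eq:w} follows from the second inequality in \eqref{eq:gauss}.

If $s>m/\beta$, take $\xi_1=gf_{D_{n'}}$. Since $n'/u\leq4$, Bernstein's inequality gives
\[
 \|f_{D_{n'}}\|_u\geq c\,2^{-2n'/u}f_{D_{n'}}(0)\geq c\sqrt{mp}.
\]
Hence $\|\zeta_1\|_u^2\geq c\,mps$ with probability at least $\e^{-s}$, which again yields \eqref{eq:w}.

\smallskip
\emph{Step 2: the second factor, for $i=1$.} We condition on $w$. Assume first $|\alpha|\leq1$, and take $\xi_2=\sum_{q=6n}^{7n}\xi_{\Lambda_q}$ with independent summands. If $f$ has spectrum in $\Lambda_q$ and $\|f\|_{H^1}\leq1$, then $\|f\|_p\leq C2^{-q/p}$ by \eqref{eq:2p}. Also $\|w\|_\infty\leq C2^{4n/p}\|w\|_p$ by \eqref{eq:bern}. As $q\geq6n$ and $n\geq Kp$, we get
\[
 \|wf\|_p\leq C4^{-K}\|w\|_p .
\]
For large $K$, \eqref{eq:meanLu} therefore gives $\E\|w\xi_{\Lambda_q}\|_p\geq c\sqrt p\,\|w\|_p$. We now fix $K$. By \eqref{eq:sep} and Jensen's inequality,
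\[
 \E\|w\zeta_2\|_{\cB}\geq\bigl\|\bigl(2^{-\beta q}\E\|w\xi_{\Lambda_q}\|_p\bigr)_{6n\leq q\leq7n}\bigr\|_{\ell^r}
 \geq c\,2^{-7\beta n}n^{1/r}\sqrt p\,\|w\|_p\geq c^m\beta^{-1/r}\sqrt p\,\|w\|_p .
\]
If $|\alpha|>1$, then $\beta=p=1$, and we take $\xi_2=\xi_{D_{2n}}$. Keeping only the block $q=0$, we obtain
\[
 \E\|w\zeta_2\|_{\cB}^2\geq\E\Bigl|\int w\zeta_2\Bigr|^2=2\|w\|_{H^{-1}}^2\geq c\,16^{-n}\|w\|_2^2\geq c^m\|w\|_1^2 .
\]
In both cases $w\zeta_2$ is conditionally a centred Gaussian vector. By \eqref{eq:gauss}, its norm is at least $c^m\beta^{-1/r}\sqrt p\,\|w\|_p$ with conditional probability at least $c$. Combined with \eqref{eq:w}, this proves the claim for $i=1$.

\smallskip
\emph{Step 3: the case $i=2$.} Take $\xi_1=g_1f$ and $\xi_2=g_2\tilde f$, with $f=f_{D_{n'}}$ and $\|\tilde f\|_{H^1}=1$. Then $\zeta_1^{m-1}\zeta_2=z_1^{m-1}z_2f^{m-1}\tilde f$, and $|z_1|^2,|z_2|^2\geq s$ holds with probability $\e^{-s}$. So it suffices to choose $\tilde f$ such that
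\begin{equation}\label{eq:ff}
 \|f^{m-1}\tilde f\|_{\cB}\geq c^mp^\nu(mp)^{(m-1)/2}.
\end{equation}
If $|\alpha|\leq1$, let $\tilde f=\sum_{q=6n'}^{7n'}x_qf_{\Lambda_q}$. Here $x$ has non-negative entries, $\|x\|_{\ell^2}=1$ and $\|x\|_{\ell^r}=(n'+1)^\nu\geq p^\nu$; one takes $x$ constant if $r\leq2$, and with a single non-zero entry otherwise. By \eqref{eq:sep}, Bernstein's inequality and evaluation at the origin,
\[
 2^{-\beta q}\|\delta_q(f^{m-1}\tilde f)\|_p\geq c\,2^{-(\beta+2/p)q}x_qf(0)^{m-1}\geq c^mx_q(mp)^{(m-1)/2},
\]
since $(\beta+2/p)q\leq21n'/p\leq42m$. This gives \eqref{eq:ff}.

If $|\alpha|>1$, then $p=1$ and $n'=m$, and we let $\tilde f=f_{D_{2m}}$. The Fourier coefficients of $f^{m-1}$ are non-negative, are supported in $D_{2m}$, and sum to $f(0)^{m-1}$. Those of $\tilde f$ are at least $c^m$ on $D_{2m}$. Hence $\int f^{m-1}\tilde f\geq c^mm^{(m-1)/2}$, which is \eqref{eq:ff}.
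\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
Let $l\in\{1,\dots,\lfloor\Theta\rfloor\}$. By Duhamel's formula, $\psi(l)=y+X$, where $y$ is determined by the history up to time $l-1$, and $X$ is independent of that history. By \eqref{eq:fresh}, $X$ satisfies the hypothesis of Proposition~\ref{prop:compare}. We combine that proposition with Proposition~\ref{prop:fields}, applied to the larger of $Q_1(s)$ and $Q_2(s)$. It follows that, conditionally on the history,
\[
 \|\Wick{\psi(l)^m}\|_{\cB}\geq(cQ(s))^m
\]
with probability at least $c\,\e^{-s}$. The probability that this fails for every $l$ is at most $(1-c\,\e^{-s})^{\lfloor\Theta\rfloor}\leq\exp\{-c\,\Theta\e^{-s}/2\}$.
\end{proof}

\section{Proofs of the other results}\label{sec:other}

We continue to measure time in units of $\eps$, and we take $\sigma=1$ in the first two subsections.

\subsection{Proof of Corollary~\ref{cor:main}}

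The function $Q$ is increasing and satisfies $Q(\lambda s)\leq\sqrt\lambda\,Q(s)$ for $\lambda\geq1$. Let $\mathcal E$ be a standard exponential variable. By \eqref{eq:upper}, $Z_m$ is stochastically dominated by
\[
 CQ(\log\Theta+\mathcal E)\leq CQ(u+\log\Theta)(1+\mathcal E/u)^{1/2}.
\]
This gives the upper bound in item 1. The lower bound follows from \eqref{eq:lower} with $s=u+\log\Theta$, whose right-hand side is then at least $c\,\e^{-u}$.

Let $r=\infty$. For $s\leq m/\beta$ we have $Q_1(s)\leq2^mQ_1(0)$. For $s\geq m/\beta$ we have $s\geq\bp$, and thus $Q_1(s)\leq2^mQ_2(s)$. Consequently
\[
 Q(s)\asymp Q_1(0)^{1/m}+Q_2(s)^{1/m}\asymp h_*+\sqrt{s/\kappa_*}\,.
\]
Item 2 follows by taking $s=0$, and then $s$ of order $\kappa_*h^2$.

If moreover $p=2$, then $Q(s)^2\leq Cm\beta^{-1+1/m}(m+s)$. Apply \eqref{eq:upper} with $s=c\beta^{1-1/m}h^2/m-m$. If this number is negative, \eqref{eq:allh} is trivial. \qed

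\subsection{Proof of Theorem~\ref{thm:exact}}

Put $A=(2\kappa_{m,N})^{-1/2}$. By \eqref{eq:K}, $A^m$ is the maximum of $\|f(t)^m\|_{\cB}$ over all unit intervals $J$, all $t\in J$ and all $f\in\cK$. Testing with constant functions at time $1$ shows that $A\geq c$.

Let $G$ be as in Proposition~\ref{prop:G}. By \eqref{eq:hermite}, for $x\in G$, $f\in\cK$ and $t\in J$,
\[
 \|H_m(x(t)+\rho f(t);\Gamma(t))-\rho^mf(t)^m\|_{\cB}\leq M(1+\rho)^{m-1},
\]
where $M$ depends only on $m,\alpha,p,r,a_\pm$ and $\chi$. We use the inequality $(y+R)^m\geq y^m+R(y+R)^{m-1}$, valid for $y\geq0$, with $R\geq1$ large in terms of $M$ and $m$.

Taking $y=A\rho$, we see that $\sup_{t\in J}\|\Wick{\psi(t)^m}\|_{\cB}\leq(A\rho+R)^m$ on $G+\rho\cK$. The upper bound in \eqref{eq:exact} follows from \eqref{eq:iso}, by summing over at most $2\Theta$ intervals.

For the lower bound, choose $J$, $t$ and $f$ attaining the maximum, and let $A\rho=h+R$. Taking $y=h$, we see that $Z_m>h$ on $G+\rho f$. By \eqref{eq:shift}, this set has probability at least $\frac12\e^{-\rho^2/2}$. This proves \eqref{eq:exact}.

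We turn to \eqref{eq:limit}. Put $\vartheta=\min\{|\alpha|+2/p,2\}$. From now on, $M$ denotes constants that do not depend on $m$. By \eqref{eq:var} and \eqref{eq:fresh},
\begin{equation}\label{eq:energy}
 \|\nabla f\|_2^2+a_0\|f\|_2^2\leq\sum_k\frac{|f_k|^2}{2v_k(t)}\leq\|\nabla f\|_2^2+C\|f\|_2^2,
\end{equation}
the first inequality holding for all $t>0$ and the second for $t\geq1$.

Fix $w>2/\vartheta$. Then $L^w$ embeds in $\cB$, by \eqref{eq:bern}. If the left-hand side of \eqref{eq:energy} is at most $1$, then \eqref{eq:MT} gives
\[
 \|f^m\|_{\cB}^{1/m}\leq M^{1/m}\|f\|_{wm}\leq M^{1/m}\Bigl(a_0^{-1/2}+\sqrt{\frac{wm}{8\pi\e}}\Bigr).
\]
Thus $\liminf m\kappa_m\geq8\pi\e/w$, and we let $w$ decrease to $2/\vartheta$.

Conversely, consider Moser's function $f(x)=\min\{L,\log_+(1/(2\|x\|))\}$ on $[-\frac12,\frac12]^2$. It satisfies $\|\nabla f\|_2^2=2\pi L$ and $\|f\|_2\leq C$, and it equals $L$ on the disc of radius $\e^{-L}/2$. We claim that
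\[
 \|f^m\|_{\cB}\geq M^{-1}\e^{-\vartheta L}L^m .
\]
If $\vartheta=2$, this follows from $\|f^m\|_{\cB}\geq\int f^m$. Otherwise, \eqref{eq:heat} gives $\|\e^{\tau\Delta}f^m\|_\infty\leq M\tau^{-\vartheta/2}\|f^m\|_{\cB}$. For $\tau=\e^{-2L}$, positivity of the heat kernel gives $\e^{\tau\Delta}f^m(0)\geq cL^m$, and the claim follows.

Approximate $f$ in $H^1$ by trigonometric polynomials. Their $m$th powers converge in $L^w$, hence in $\cB$. We conclude from \eqref{eq:energy} that
\[
 \kappa_m\leq M^{2/m}(2\pi L+C)L^{-2}\e^{2\vartheta L/m}.
\]
The choice $L=m/(2\vartheta)$ yields $\limsup m\kappa_m\leq4\pi\e\vartheta$. \qed

\subsection{Proof of Theorem~\ref{thm:phi}}

Here $M$ denotes constants independent of $N,\sigma,\eps$ and $h$. We may assume $1<\gamma<2$. We may also assume $\sigma\leq h$, since otherwise \eqref{eq:phi1} is trivial for large $M$. By \eqref{eq:hermite}, $\phi_1$ solves
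\[
 \partial_t\phi_1=(\Delta+a(t))\phi_1+b(t),\qquad \phi_1(0)=0,\qquad
 b(t)=\sum_{j=1}^d\hat A_j(t)H_j(\psi+\phi_1;C_N),
\]
where $\hat A_1=\partial_\phi F(\cdot,\bar\phi)-a=O(\eps)$ and $\hat A_j=\partial_\phi^jF(\cdot,\bar\phi)/j!=O(1)$ for $j\geq2$. For finite $N$ this is a classical parabolic equation, whose solution persists as long as it is bounded. Summing \eqref{eq:var} over $k$ gives, for both initial conditions,
\[
 |C_N-V(t)|\leq C\sigma^2L(t),\qquad L(t)=1+\log_+(1/t).
\]

Put $\alpha_1=\gamma/2-1$, so that $\gamma+\alpha_1>0$ and $\gamma-\alpha_1<2$. Let $\Omega_h$ be the event that $\|\Psi_\ell(t)\|_{\cC^{\alpha_1}}\leq h^\ell$ for all $t\leq\Theta$ and $1\leq\ell\leq d$. By \eqref{eq:upper} with $\Gamma=V$ and $p=r=\infty$, we have $\PP(\Omega_h^c)\leq M\Theta\e^{-\kappa h^2/\sigma^2}$.

We work on $\Omega_h$, up to the first time at which $\|\phi_1\|_{\cC^\gamma}$ reaches $h$. By \eqref{eq:hermite} and \eqref{eq:prod},
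\[
 \|H_j(\psi+\phi_1;C_N)\|_{\cC^{\alpha_1}}\leq Mh^jL(t)^d,\qquad\text{so that}\qquad
 \|b(t)\|_{\cC^{\alpha_1}}\leq Mh(h+\eps)L(t)^d .
\]
Duhamel's formula and \eqref{eq:heat} then give
\[
 \|\phi_1(t)\|_{\cC^\gamma}\leq Mh(h+\eps)\int_0^t\e^{-a_-(t-t')}\bigl(1+(t-t')^{-(\gamma-\alpha_1)/2}\bigr)L(t')^d\,\dd t'.
\]
The function $L^d-1$ belongs to $L^u(\R_+)$ for all finite $u$. By H\"older's inequality, the integral is therefore bounded uniformly in $t\geq0$. It is the factor $\e^{-a_-(t-t')}$ that prevents any loss in $\eps$. For small $h_0$ and $\eps_0$, the resulting bound $Mh(h+\eps)$ is less than $h$, so the level $h$ is never reached. This proves \eqref{eq:phi1}.

To prove \eqref{eq:exit}, recall that $\kappa_{1,N}\leq C$, and note that $\cC^\gamma$ embeds in $\cB$. Apply \eqref{eq:phi1} with $h$ replaced by a large constant multiple of $h$, decreasing $h_0$ accordingly. Outside an event of probability at most $M\Theta\e^{-(2\kappa_{1,N}+1)h^2/\sigma^2}$, we then have
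\[
 \Bigl|\sup_t\|\phi(t)-\bar\phi(t)\|_{\cB}-Z_1\Bigr|\leq Mh(h+\eps).
\]
Now use \eqref{eq:exact} for $m=1$ at the levels $h\mp Mh(h+\eps)$. Under our assumptions, $x=M(h+\eps)+R\sigma/h$ is at most $\frac13$. Hence $(1-x)^2\geq1-2x$ and $(1+x)^2\leq1+3x\leq2$. The lower bound on $h$ ensures that the exceptional event has probability at most $\frac14\e^{-2\kappa_{1,N}h^2/\sigma^2}$. Both inequalities in \eqref{eq:exit} follow. \qed

\appendix

\section{Besov and Sobolev spaces}

The following facts are standard; see \cite[Chapter~2]{BCD} for the proofs on $\R^2$, which carry over to the torus. The operators $S_q$ and $\delta_q$ are bounded on $L^u$, uniformly in $q$ and $u\in[1,\infty]$. If $g$ has spectrum in $\{\|k\|\leq\lambda\}$ with $\lambda\geq1$, then Bernstein's inequality reads
\begin{equation}\label{eq:bern}
 \|g\|_w\leq C\lambda^{2/u-2/w}\|g\|_u\qquad(1\leq u\leq w\leq\infty).
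\end{equation}
For $\alpha<0<\gamma$, and with $M$ depending on the indices,
\begin{equation}\label{eq:heat}
 \|\e^{t\Delta}g\|_{\cC^\gamma}\leq M\bigl(1+t^{-(\gamma-\alpha)/2}\bigr)\|g\|_{\cC^\alpha},\qquad
 \|\e^{t\Delta}g\|_\infty\leq M\bigl(1+t^{\alpha/2-1/p}\bigr)\|g\|_{\cB^\alpha_{p,r}}.
\end{equation}
The space $\cC^\gamma$ is an algebra, and if $\alpha+\gamma>0$, then
\begin{equation}\label{eq:prod}
 \|fg\|_{\cC^\alpha}\leq M\|f\|_{\cC^\gamma}\|g\|_{\cC^\alpha}.
\end{equation}

The Moser--Trudinger inequality on $\T^2$ \cite{Moser,Fontana} states that $\int\e^{4\pi f^2}\leq C$ whenever $\int f=0$ and $\|\nabla f\|_2\leq1$. Since $y^{u/2}\leq(u/(8\pi\e))^{u/2}\e^{4\pi y}$ for $y\geq0$, it implies for all $u\geq1$ that
\begin{equation}\label{eq:MT}
 \|f\|_u\leq|f_0|+C^{1/u}\sqrt{\frac u{8\pi\e}}\,\|\nabla f\|_2,
\end{equation}
and in particular
\begin{equation}\label{eq:trud}
 \|f\|_u\leq C\sqrt u\,\|f\|_{H^1}.
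\end{equation}

\begin{lemma}\label{lem:sobolev}
If $\|f\|_{H^1}\leq1$, $1\leq j\leq m$ and $0<\eta\leq1$, then $\|f^j\|_{H^{1-\eta}}\leq C^m(m/\eta)^{(j-1)/2}$.
\end{lemma}

\begin{proof}
Let $u=4/\eta$ and $1/w=1/2+1/u$, and let $w'$ be conjugate to $w$. The $\ell^u$ norm of $(\jb k^{-\eta})_k$ is at most $C$. By the inequalities of H\"older and Hausdorff--Young,
\[
 \|\nabla f^j\|_{H^{-\eta}}\leq C\bigl\|\bigl((\nabla f^j)_k\bigr)_k\bigr\|_{\ell^{w'}}\leq C\|\nabla f^j\|_w\leq Cj\|\nabla f\|_2\|f^{j-1}\|_u .
\]
Also $|\int f^j|\leq\|f\|_2\|f^{j-1}\|_u$. Finally, $\|f^{j-1}\|_u\leq(C\sqrt{mu})^{j-1}$ by \eqref{eq:trud}.
\end{proof}

\section{Gaussian measures and Wick calculus}

Let $X$ be a centred Gaussian vector in a separable Banach space, and let $\cK$ be its Cameron--Martin unit ball. This ball is compact, and a continuous linear map sends it onto the corresponding ball of the image of $X$. We use the following results, for which we refer to \cite{Ledoux}.

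The isoperimetric inequality of Borell and Sudakov--Tsirelson implies that, for closed $G$,
\begin{equation}\label{eq:iso}
 \PP\{X\in G\}\geq\tfrac12\quad\Longrightarrow\quad\PP\{X\notin G+\rho\cK\}\leq\tfrac12\e^{-\rho^2/2}.
\end{equation}
For a symmetric Borel set $G$ and $f\in\cK$, the Cameron--Martin formula and Jensen's inequality give
\begin{equation}\label{eq:shift}
 \PP\{X\in G+\rho f\}\geq\e^{-\rho^2/2}\,\PP\{X\in G\}.
\end{equation}
For every continuous seminorm and every $u\geq1$,
\begin{equation}\label{eq:gauss}
 (\E\|X\|^u)^{1/u}\leq\E\|X\|+C\sqrt u\sup_{f\in\cK}\|f\|,\qquad
 \PP\bigl\{\|X\|\geq c(\E\|X\|^2)^{1/2}\bigr\}\geq c .
\end{equation}
The first inequality is Gaussian concentration. The second follows from the equivalence of Gaussian moments and the Paley--Zygmund inequality.

If $Y$ belongs to the $\ell$th Wiener chaos, then hypercontractivity \cite{Janson} gives
\begin{equation}\label{eq:hyper}
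 (\E|Y|^u)^{1/u}\leq u^{\ell/2}(\E Y^2)^{1/2}\qquad(u\geq1).
\end{equation}
For jointly Gaussian centred $Y$ and $Y'$, one has $\E[H_\ell(Y;\E Y^2)H_\ell(Y';\E Y'^2)]=\ell!\,(\E YY')^\ell$. Finally, the generating function yields
\begin{equation}\label{eq:hermite}
 H_m(x+y;v+\omega)=\sum_{\ell+j+2i=m}\frac{m!}{\ell!\,j!\,i!}\Bigl(-\frac\omega2\Bigr)^iy^jH_\ell(x;v),
\end{equation}
where $m!/(\ell!\,j!\,i!)\leq3^m(2i)!/i!\leq3^mm^i$.

\section{Technical proofs for Section~\ref{sec:main}}\label{app:tech}

\subsection{Proof of Lemma~\ref{lem:second}}

In this proof, $k_1,\dots,k_\ell$ denote points of $\Z^2$. We first show that for $\eta\in\{0,1\}$,
\begin{equation}\label{eq:lattice}
 \sum_{k_1+\dots+k_\ell=k}\Bigl(\max_i\jb{k_i}^\eta\Bigr)\prod_i\jb{k_i}^{-2}\leq C^m\jb k^{\eta-2}(m+\log\jb k)^{\ell-1}.
\end{equation}
At the cost of a factor $\ell$, we may assume that $k_1$ has the largest norm. Then $\jb{k_1}\geq\jb k/\ell$, and $k_1$ is determined by the other indices. For $n\geq0$, the terms with $2^n\leq\ell\jb{k_1}/\jb k<2^{n+1}$ contribute at most
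\[
 (2^n\jb k/\ell)^{\eta-2}\bigl[C(1+n+\log\jb k)\bigr]^{\ell-1}.
\]
Summing over $n$ with the help of \eqref{eq:elem} gives \eqref{eq:lattice}.

For $t\geq t'$, the covariance of the $k$th mode of $\psi$ is
\[
 v_k(t,t')=v_k(t')\exp\int_{t'}^t(a(t'')-\mu_k)\,\dd t''\in[0,C\jb k^{-2}].
\]
By stationarity in space, distinct Fourier coefficients of $\Psi_\ell$ are uncorrelated, also at different times. Moreover,
\[
 \E\bigl[(\Psi_\ell(t))_k\overline{(\Psi_\ell(t'))_k}\,\bigr]=\ell!\sum_{k_1+\dots+k_\ell=k}\prod_iv_{k_i}(t,t'),
\]
where the sum is restricted to modes of $E_N$. The first two bounds follow from \eqref{eq:lattice} with $\eta=0$, since $\sum\jb k^{-2}$ is at most $C$ over the support of $\delta_q$, and at most $C(q+1)$ over that of $S_q$.

Since $|\dot v_k|\leq C$, the number $v_k(t,t')$ differs from $v_k(t)$ and from $v_k(t')$ by at most
\[
 C\min\{\jb k^{-2},|t-t'|\}\leq C\jb k^{-1}|t-t'|^{1/2}.
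\]
Changing one factor of the product at a time, and using \eqref{eq:lattice} with $\eta=1$, we obtain
\[
 \E|(\Psi_\ell(t)-\Psi_\ell(t'))_k|^2\leq C^m\ell!\,\jb k^{-1}(m+\log\jb k)^{\ell-1}|t-t'|^{1/2}.
\]
Summing over $\|k\|\leq2^q$ gives the last bound. \qed

\subsection{Proof of Lemma~\ref{lem:mahler}}

Applying a norming functional of the largest coefficient, we reduce to scalar polynomials. Factorise $P$ as a constant $A$ times at most $D$ factors of the form $z-w$ or $1-\bar wz$, with $|w|\leq1$. Every coefficient of $P$ then has modulus at most $2^D|A|$.

On the unit circle, $|P(z)|=|A|\prod_w|z-w|$. The average of $\log_+(1/|z-w|)$ over the circle is at most $C$, uniformly in $w$. By Markov's inequality, $\sum_w\log_+(1/|z-w|)\leq2CD$ on at least half of the circle. There we have
\[
 |P(z)|\geq\e^{-2CD}|A|\geq\e^{-2CD}2^{-D}\max_j|b_j| .
\]
This is the claimed bound. \qed

\end{document}
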